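# Self-Stabilizing (Δ+1)-Coloring in poly(log log n) Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertex coloring is a standard benchmark for self-stabilization. In a properly initialized network, randomized algorithms find a $(\Delta+1)$-coloring in $\mathrm{poly}(\log\log n)$ rounds. From an arbitrary initial configuration, the best bound known for general graphs has been $O(\log n)$. We close this exponential gap. We give a silent self-stabilizing algorithm for $(\deg+1)$-list coloring that, under the synchronous daemon, stabilizes in $\tilde O(\log^{5/3}\log n)$ rounds with high probability. This matches the best published bound without faults. Here $n$ is a polynomial upper bound on the number of processes and $\Delta$ is the maximum degree. As in the LOCAL model, we do not restrict the amount of information exchanged in a round.

## 1 Introduction

A *proper coloring* of a graph gives adjacent vertices different colors. In *$(\deg+1)$-list coloring*, each vertex must use a color from its own palette, which is larger than its degree. The best-known special case is $(\Delta+1)$-coloring. Networks use colorings to assign time slots and channels, and a long-running network must be able to repair such an assignment. A *self-stabilizing* algorithm [Dij74] does so after any transient corruption of memory.

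We consider the *synchronous daemon*, under which all processes move in every round. The processes still do not share a round counter, because a fault can set their counters to unrelated values. They therefore cannot simply execute the phases of an algorithm together.

Several self-stabilizing coloring algorithms are known for general graphs. Turau [Tur14] obtains $O(\log n)$ rounds with random color trials. Barenboim, Elkin and Goldenberg [BEG22] give a deterministic bound of $O(\Delta+\log^*n)$, which Fu, Yin and Zheng [FYZ22] lower to $O(\Delta^{3/4}\log\Delta+\log^*n)$. Bitton et al. [BEIK21] transform a class of randomized algorithms so that the recovery time is logarithmic in the degree and in the number of faults. These algorithms use short messages.

With long messages, every deterministic LOCAL algorithm can be made self-stabilizing at no asymptotic cost in time [AV91, LSW09]. This gives $O(\sqrt\Delta+\log^*n)$ rounds from [FK26] and $\tilde O(\log^{5/3}n)$ rounds from [GG24]. Without faults, randomized algorithms are exponentially faster in terms of $n$. Following [BEPS16, HSS18], Chang, Li and Pettie [CLP20] reduced $(\Delta+1)$-coloring to instances of polylogarithmic size, and Halldórsson, Kuhn, Nolin and Tonoyan [HKNT22] did the same for $(\deg+1)$-list coloring. The transformation does not apply to these algorithms. If their random bits are stored, a fault can choose them. If the bits are redrawn forever, the output never settles.

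We show that the faster bound can nevertheless be attained with self-stabilization. Let $\mathrm{Det}(k)$ be the deterministic LOCAL complexity of $(\deg+1)$-list coloring with distinct identifiers from $\{1,\dots,k\}$. Our algorithm stabilizes in
$$O(\log\log n+\mathrm{Det}(\mathrm{polylog}\,n))$$
rounds. To our knowledge, it is the first self-stabilizing $(\Delta+1)$-coloring algorithm that takes $o(\log n)$ rounds on all graphs. The table summarizes the comparison.

| Reference | Self-stabilizing | Randomized | Messages | Rounds |
|---|---|---|---|---|
| [Tur14] | yes | yes | short | $O(\log n)$ |
| [FYZ22] | yes | no | short | $O(\Delta^{3/4}\log\Delta+\log^*n)$ |
| [AV91] with [FK26] | yes | no | long | $O(\sqrt\Delta+\log^*n)$ |
| [AV91] with [GG24] | yes | no | long | $\tilde O(\log^{5/3}n)$ |
| [HKNT22] with [GG24] | no | yes | long | $\tilde O(\log^{5/3}\log n)$ |
| **This paper** | **yes** | yes | long | $\tilde O(\log^{5/3}\log n)$ |

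The new ingredient is a sequence of five locally testable *defects*, which take the place of a round counter. Coloring additional processes can never create a defect. Hence a region that is ahead cannot undo the progress of one that is behind.

The procedures that remove the defects adapt known ideas. Trying many colors at once is due to Schneider and Wattenhofer [SW10]. Random trials are used to create slack in [EPS15, CLP20, HKNT22], and our use of heavy colors and temporary slack follows [HKNT22]. Dense clusters are colored by a random greedy procedure in [HSS18]. The last stage uses shattering [BEPS16] and locally unique names [Lin92, CKP19]. We prove the variants we need, since our processes act on outdated information and their trials overlap.

Section 2 gives the model and Section 3 the algorithm. Section 4 proves correctness and bounds the stabilization time. Section 5 concludes.

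## 2 Model

The network is an undirected graph $G$. Processes have distinct identifiers from $\{1,\dots,n\}$ and know $n$, which we may take to be sufficiently large. The read-only input of a process $v$ consists of its identifier, those of its neighbors, and a palette $P(v)$ with $\deg_G(v)<|P(v)|\le n$. The choice $P(v)=\{1,\dots,\deg_G(v)+1\}$ gives a $(\Delta+1)$-coloring.

Each variable has a finite domain. A *configuration* specifies the values of all variables, and configuration $0$ is arbitrary. In *round* $t$, every process reads the inputs and variables of itself and its neighbors in configuration $t$. It then makes private random choices and writes its variables for configuration $t+1$. Local computation is unrestricted.

A configuration is *stable* if no variable can change in it. An algorithm is *silent and self-stabilizing* if, from every configuration, it reaches with probability 1 a stable configuration with correct outputs.

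Put $\lambda=\lceil\log^2 n\rceil$. *With high probability* (w.h.p.) means with probability $1-2^{-\Omega(\lambda)}$, so union bounds over polynomially many events are harmless.

We use the Chernoff bound in the following form, often without naming it. Let $X_1,X_2,\ldots\in[0,1]$ be revealed in order, and let $a_i$ be fixed numbers with $\sum a_i\le b$, where $b=\Omega(\lambda)$. If the conditional mean of each $X_i$ is at most $a_i$, then w.h.p. $\sum X_i\le\sum a_i+\varepsilon b$, for any constant $\varepsilon>0$. The symmetric lower bound also holds.

Both bounds apply as well to negatively associated indicators with means $a_i$. The indicators of the outcomes of independent random choices are negatively associated, and so are increasing functions of disjoint sets of them [DR98].

## 3 The Algorithm

We use the parameters
$$\Lambda=\lambda^{20},\qquad r=10,\qquad \tau=\mathrm{Det}(\Lambda),\qquad R_0=2\tau+4,\qquad R=2R_0+r.$$

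**Instances.** Process $v$ has a variable $col_v\in P(v)\cup\{\bot\}$, and is *uncolored* if $col_v=\bot$. These variables define an *instance*, with the following notation.

- $N(v)$ is the set of uncolored neighbors of $v$. Also $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$.
- The *list* $L(v)$ consists of the colors of $P(v)$ that no neighbor holds.
- The *slack* of $v$ is $s(v)=|L(v)|-d(v)\ge1$.
- For uncolored $u$ and $v$, we put $\rho(u,v)=|N[u]\,\triangle\,N[v]|$. This satisfies the triangle inequality.

The instance of configuration $t$ is $I_t$, and a time subscript refers to that instance. When we discuss an instance, "neighbor" means uncolored neighbor.

Adjacent uncolored processes $u$ and $v$ are *twins* if $\rho(u,v)\le\Lambda(s(u)+s(v))$, and *strangers* otherwise. An uncolored process $v$ is

- *dominant* if at most $|L(v)|/\lambda^3$ members of $N[v]$ have a list at least as long as $L(v)$, which implies $|L(v)|\ge\lambda^3$;
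- *poor* if $d(v)\ge\Lambda^3s(v)$;
- *lonely* if it is poor and has at most $d(v)/\Lambda$ poor neighbors;
- *big* if $|L(v)|\ge\lambda^4$.

The *twin graph* has the poor processes as vertices and joins twins. A component of it is a *cluster* if it has a member that is not lonely and is within two twin edges of every member.

**Defects.** Put
$$\mu(v)=\sum_{u\in N(v)}\frac1{s(u)+s(v)},\qquad \nu(v)=\sum_{u\in N(v),\ u\text{ big}}\frac1{s(u)+s(v)+\lambda^4}.$$
An uncolored process $v$ may have the following defects.

1. It has more than $\Lambda s(v)$ strangers.
2. $\mu(v)>3\Lambda^3$.
3. It is big and $\nu(v)>\lambda^{-2}$.
4. It is big.
5. More than $\lambda^9$ processes lie within distance $R_0$ of it in the uncolored subgraph.

**Bids.** A *bid* consists of a color and a rank. A bid of $v$ is *outranked* if an uncolored neighbor has a bid for the same color with a larger rank, ties being broken by identifiers. It *wins* if it is not outranked and its color is in $L(v)$. Bids of colored processes are ignored.

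**Views.** The *record* of $v$ consists of its input, $col_v$, a permutation $seed_v$ of $P(v)$, and a counter $timer_v$. We call $v$ *tired* if $timer_v>0$. Let $view_v^0$ contain just the record of $v$. As in [AV91, LSW09], further variables $view_v^j$ collect older records from larger neighborhoods. Each holds at most one record per identifier, with duplicates resolved by a fixed rule.

**Completion.** Fix sets $F_1,\dots,F_n\subseteq\{1,\dots,\Lambda\}$ such that none is contained in the union of $\lambda^9$ others. They exist because a ground set of size $O(k^2\log n)$ suffices for unions of $k$ sets [EFF85, Lin92].

The *name* of an uncolored process $v$ is the least element of $F_{id(v)}$ that is not in $F_{id(u)}$ for any other $u$ within distance $R_0$ in the uncolored subgraph. Fix a deterministic $\tau$-round list coloring algorithm $\mathcal A$ for identifiers in $\{1,\dots,\Lambda\}$. The *completion* of an instance is the result of running $\mathcal A$ on its uncolored subgraph and lists, with names as identifiers.

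---

**Algorithm 1.** Round $t$ of process $v$

**Variables:** $col_v$, $seed_v$, $timer_v\in\{0,\dots,r+1\}$, $mode_v\in\{1,\dots,6\}$, a sequence of at most $\lambda+1$ bids with ranks in $\{0,\dots,2n\}$, the views $view_v^1,\dots,view_v^R$, and the output $out_v\in P(v)$.

**Rules:** All rules are executed in every round. They read the old values, except that *Bid* uses the newly selected mode.

*Reset:* If $col_v\ne\bot$ and a neighbor holds the same color, set $col_v:=\bot$.

*Commit:* If $col_v=\bot$, some bid of $v$ wins, and ($mode_v\neq2$ or $v$ is poor), set $col_v$ to the color of the first winning bid.

*Gather:* For $0\le j<R$, set $view_v^{j+1}$ to the union of $view_u^j$ over $v$ and its neighbors $u$ in $G$.

*Select:* Set $mode_v$ to the least $i\le4$ such that a process within distance 4 in $G$ has defect $i$ in $I_{t-r}$. If there is none, select mode 5 if a process within distance $R_0$ in $G$ has defect 5 in $I_{t-R}$, and mode 6 otherwise.

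*Bid:* Discard the old bids and act according to the mode. All colors are drawn uniformly and independently, and ranks are 0 unless stated.

1. With probability $\lambda^{-2}$, make one *strong* bid from $L_{t-r}(v)$, of rank $n+|L_{t-r}(v)|$. In addition, if $v$ is dominant in $I_{t-r}$, append $\lambda$ *weak* bids from $L_{t-r}(v)$, of rank $|L_{t-r}(v)|$.
2. Draw a new uniformly random seed.
   - If $v$ is poor in $I_{t-r}$ but lies in no cluster there, make $\lambda$ bids from $L_{t-r}(v)$.
   - If $v$ lies in a cluster $K$ of $I_{t-r}$ and fewer than half of its members are tired in configuration $t-r$, then *fire*. To fire, simulate the following coloring of $K$, using the lists and seeds of configuration $t-r$. In order of identifiers, each member takes the first color of its seed that is in its list and was not taken by an earlier neighbor in $K$. Bid for the color that $v$ receives.
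3. If $v$ is big in $I_t$, make one bid from $L_t(v)$ with probability $1/20$.
4. If $v$ is big in $I_t$, make $\lambda$ bids from $L_t(v)$.
5. Make one bid from $L_t(v)$ with probability $1/20$.
6. Make no bid.

If $v$ fired, set $timer_v:=r+1$. Otherwise decrease $timer_v$ by one if it is positive.

*Output:* If $col_v\ne\bot$, set $out_v:=col_v$. Otherwise set $out_v$ to the color of $v$ in the completion of $I_{t-R}$.

---

A process does not know $t$. It evaluates statements about configurations $t-r$ and $t-R$ on $view_v^r$ and $view_v^R$, whose radii suffice for all the tests above. If an instruction is undefined, for instance because a view is corrupt, the process uses a fixed default value.

Informally, mode 1 colors dominant processes and gives the others enough slack to pay for the differences between their neighborhoods. Mode 2 colors most of each cluster. Modes 3 and 4 reduce the degrees to polylogarithmic size, and mode 5 makes the uncolored subgraph locally small.

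For example, consider an uncolored clique of $m\ge7\Lambda^3$ processes sharing a palette of size $m$. All neighbors are twins, and every process has defect 2. The clique is a single cluster, and one firing with accurate views colors all of it.

## 4 Proof of Correctness

We first show that the algorithm gives a proper coloring once no defect remains. We then show that the five defects disappear one after another.

### 4.1 Correct Stabilization

**Lemma 1.** *From configuration 1 on, adjacent processes never hold the same color, and a colored process keeps its color.*

*Proof.* Round 0 resets both ends of every conflicting edge. *Commit* never selects a color held by a neighbor. Adjacent processes cannot commit to the same color simultaneously, since one bid would outrank the other. Thus *Reset* is never applied after round 0. ∎

Coloring a neighbor of $v$ lowers $d(v)$ by one and $|L(v)|$ by at most one. Together with the definitions, this gives the following.

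**Corollary 1.** *From configuration 1 on, slacks never decrease, while $d$, $|L|$, $\rho$, $\mu$ and $\nu$ never increase. Twins remain twins as long as both are uncolored. If a process is poor, is big, or has a given defect in $I_t$, the same holds in $I_j$ for all $1\le j\le t$.*

**Lemma 2.** *In configuration $t\ge j$, the variable $view_v^j$ consists of the records, from configuration $t-j$, of the processes within distance $j$ of $v$.*

*Proof.* This follows from *Gather* by induction on $j$. ∎

Call a configuration *legitimate* if it satisfies all of the following:

- the $col$ values form a proper partial coloring with no defect;
- all modes are 6, all timers are 0, and there are no bids;
- each $view_v^j$ consists of the current records within distance $j$ of $v$;
- each output has the value prescribed by *Output*.

**Theorem 1.** *A legitimate configuration is stable, and its outputs form a proper coloring from the palettes.*

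*Proof.* No rule changes a variable, so the configuration is stable. Since defect 5 is absent, all names exist, and they are distinct within distance $R_0$ in the uncolored subgraph.

Let $v$ be uncolored. The processes within distance $\tau+2$ of $v$ in this subgraph induce a $(\deg+1)$-list coloring instance with distinct names. On that instance, $\mathcal A$ gives $v$ and its neighbors the same colors as in the completion. Hence $out_v\in L(v)$, and $out_v$ differs from the output of every uncolored neighbor. Colored processes output their $col$ values, so no edge has a conflict. ∎

### 4.2 Convergence for the First Defect

The timing of a bid matters throughout. A bid drawn in round $t$ is resolved in round $t+1$ against $I_{t+1}$, and its effect appears in $I_{t+2}$. The instance $I_{t+1}$ is determined by configuration $t$, so it does not depend on the random choices of round $t$.

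Several proofs begin by supposing that a process still has a defect at a later time. We never condition on this event. Each probability estimate concerns a fixed process and round, under hypotheses that do not depend on the random choices being estimated. A union bound makes all estimates hold together. The supposition, through Corollary 1, serves only to verify their hypotheses.

In this subsection $t\ge r+1$, and we write $\hat L=L_{t-r}$.

**Lemma 3.** *Fix configuration $t$. Suppose that $u$ is uncolored in $I_{t+1}$, that $\ell=|L_{t+1}(u)|\ge\lambda$, and that all processes within distance 2 of $u$ select mode 1 in round $t$. Then w.h.p. $|L_{t+2}(u)|\ge\ell/10$.*

*Proof.* For each $w\in N_{t+1}(u)$, let $\xi_w$ be the first color among its weak bids that lies in $L_{t+1}(w)$, if there is one. These variables are independent. Each equals a given color with probability at most $1/|L_{t+1}(w)|\le1/2$.

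We have $1-q\ge4^{-q}$ for $0\le q\le1/2$. By convexity, the expected number of colors of $L_{t+1}(u)$ missed by all $\xi_w$ is at least $\ell\cdot4^{-d_{t+1}(u)/\ell}\ge\ell/4$. This number depends on fewer than $\ell$ variables, each of which changes it by at most one. By the bounded differences inequality [McD89], it is w.h.p. at least $\ell/5$.

A neighbor $w$ can take a color other than $\xi_w$ only if it makes a strong bid or one of its weak bids is outranked. Reveal the strong bids first. W.h.p. at most $\ell/20$ neighbors of $u$ make one. Also, w.h.p. each $w\in N_{t+1}(u)$ that is dominant in $I_{t-r}$ has $O(|\hat L(w)|/\lambda^2)$ neighbors that make one.

Now reveal the weak bids in decreasing order of rank and identifier. By dominance, the bids that can outrank those of $w$ cover $O(|\hat L(w)|/\lambda^2)$ colors. The conditional probability that some weak bid of $w$ is outranked is therefore $O(1/\lambda)$. W.h.p. this happens to at most $\ell/20$ neighbors of $u$. Thus at least $\ell/5-\ell/10$ colors remain. ∎

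Suppose this conclusion holds, whenever the list has size at least $\lambda$, in the $r+1$ steps from $I_{t-r}$ to $I_{t+1}$. Then either $|\hat L(u)|\le10^{r+1}\lambda$, or the list shrinks by a factor of at most $10^{r+1}$. Since lists are never empty,
$$|L_{t+1}(u)|=\Omega(|\hat L(u)|/\lambda),\quad\text{and}\quad |L_{t+1}(u)|=\Omega(|\hat L(u)|)\ \text{ if }|\hat L(u)|\ge\lambda^2.\tag{1}$$

For the next two lemmas, fix configuration $t$ and a process $v$ that is uncolored in $I_{t+1}$. Assume that all processes within distance 2 of $v$ select mode 1 in round $t$, and that (1) holds for every neighbor of $v$. Notation without a time subscript refers to $I_{t+1}$.

Put $s'=s_{t+2}(v)$ and $q_u=1/|L(u)|$. For a color $c$, let
$$y_c=\sum_{u\in N(v):\ c\in L(u)}q_u,\qquad z_c=\sum_{(u,w)}q_uq_w .$$
The second sum is over ordered pairs of distinct, non-adjacent members of $N(v)$ whose lists both contain $c$. Define
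$$g_c=\frac{z_c}{(1+y_c)^2}\ \text{ if }c\in L(v),\qquad g_c=\frac{y_c}{1+y_c}\ \text{ if }c\notin L(v).$$

**Lemma 4.** *Let $H$ be a fixed set of colors. W.h.p. both of the following hold.*

*(a) $\sum_c g_c=O(\lambda^7s')$.*

*(b) The number of $u\in N(v)$ with $|L(u)\setminus H|<|L(u)|/\lambda$ is $O(\lambda^5(s'+|H|))$.*

*Proof.* If $k\ge1$ neighbors take the color $c$, this adds $k-1$ to the slack of $v$ when $c\in L(v)$, and $k$ otherwise.

(a) By (1), a neighbor $u$ makes a strong bid for a given $c\in L(u)$ with probability between $\Omega(q_u/\lambda^3)$ and $q_u$. Only a strong bid of a process $w$ with $|\hat L(w)|\ge|\hat L(u)|$ can outrank it. This has probability at most $d(u)\lambda^{-2}/|\hat L(u)|\le\lambda^{-2}$.

For the analysis, *mark* each strong bid of a neighbor $u$ for a color $c\in L(u)$ independently with probability $1/(4+4y_c)$. A *witness* for $c\notin L(v)$ is a marked bid for $c$. A witness for $c\in L(v)$ is a pair of marked bids for $c$ by non-adjacent processes. The expected number of witnesses for $c$ is $m_c=\Omega(g_c/\lambda^6)$.

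Let $A_c$ indicate that $c$ has a witness. Let $A'_c$ indicate that $c$ has a witness containing an outranked bid. Then $A'_c\le A_c$ and $\mathbb EA_c\le m_c$.

Condition on a particular witness being present. Another marked bid for $c$ exists with probability at most $1/4$, and the witness contains an outranked bid with probability at most $2\lambda^{-2}$. The events that a witness is present and neither of these occurs are disjoint for different witnesses. Hence $\mathbb E(A_c-A'_c)\ge m_c/2$.

Both $A_c$ and $A'_c$ are increasing functions of the indicators of marked and unmarked strong bids for $c$. Each of the two families is therefore negatively associated. Put $m=\sum_c m_c$. If $m\ge\lambda$, the Chernoff bound gives, w.h.p.,
$$s'\ge\sum_c(A_c-A'_c)\ge m/4.$$
So $m\le\lambda s'$ in either case, which proves (a).

(b) Let $X$ be the set of these neighbors. We may assume $|X|\ge\lambda^5$. Reveal which processes make strong bids. W.h.p. at least $|X|/(2\lambda^2)$ members of $X$ do, and each $u\in X$ with $|L(u)|>\lambda$ has at most $|L(u)|/2$ neighbors that do.

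Reveal the colors of the strong bids in decreasing order of rank and identifier. At the turn of $u\in X$, at least $|L(u)|/\lambda$ colors of $L(u)\cap H$ have not been drawn by a neighbor. For $|L(u)|>\lambda$, this follows from the preceding bound. For $|L(u)|\le\lambda$, it follows from $L(u)\subseteq H$ and $d(u)<|L(u)|$.

By (1), $u$ thus wins a color of $H$ with conditional probability $\Omega(\lambda^{-2})$. W.h.p. $\Omega(|X|/\lambda^4)$ neighbors of $v$ take colors of $H$. Their number is at most $s'+|H|$. ∎

The next lemma turns these estimates into a statement about neighborhoods. Define
$$\delta(v)=\sum_{u\in N(v)}\min\{1,\rho(u,v)/d(v)\}.$$

**Lemma 5.** *If $v$ is not dominant in $I_{t+1}$, then w.h.p. $\delta(v)\le\lambda^{19}s'$.*

*Proof.* Write $d=d(v)$, $\ell=|L(v)|$ and $\sigma=\lambda^7s'$. Let $W$ be the set of neighbors $w$ with $\ell\le|L(w)|\le2\ell$. Call a color *heavy* if $y_c>4$, and *light* otherwise. Call a color of $L(v)$ *rare* if it is in the lists of fewer than half of the members of $W$. Apply Lemma 4 with $H$ the set of colors that are heavy or rare. The rest of the proof is deterministic.

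Since $\delta(v)\le d$, we may assume $d\ge\lambda^4\sigma$. In particular, $\ell\le2d$.

*Step 1: there are few heavy colors.* Fix a color $c$. Consider ordered pairs of equal or adjacent members of $N(v)$ with $c$ in both lists, and charge $q_uq_w$ to the member with the shorter list. As $|N[u]|\le|L(u)|$, process $u$ is charged at most $2q_u$. Thus $z_c\ge y_c^2-2y_c$, and every heavy color has $g_c=\Omega(1)$.

By Lemma 4(a), there are $O(\sigma)$ heavy colors, and
$$\sum_{c\notin L(v),\ c\text{ light}}y_c=O(\sigma),\qquad\sum_{c\in L(v),\ c\text{ light}}z_c=O(\sigma).\tag{2}$$

*Step 2: $W$ is large and there are few rare colors.* The neighbors $w$ with $|L(w)|\ge\ell$ contribute at most 1 in total to each $y_c$. By Step 1, the sum of $|L(w)\setminus L(v)|/|L(w)|$ over these neighbors is $O(\sigma)$. So only $O(\sigma)$ of them have $|L(w)|>2\ell$. Since $v$ is not dominant,
$$|W|\ge\ell/\lambda^3-O(\sigma)\ge\ell/(2\lambda^3).$$

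For $w\in W$ we have $|L(v)\setminus L(w)|/\ell\le|L(w)\setminus L(v)|/|L(w)|$. Hence $\sum_{w\in W}|L(v)\setminus L(w)|=O(\sigma\ell)$. Each rare color contributes at least $|W|/2$ to this sum, so $|H|=O(\lambda^3\sigma)$.

*Step 3: few neighbors have short lists.* Call $u\in N(v)$ *short* if $|L(u)|\le|W|/4$. Let $u$ be short and let $c\in L(u)\setminus H$.

- If $c\notin L(v)$, then $u$ contributes $q_u$ to $y_c$.
- If $c\in L(v)$, then at least $|W|/4$ members of $W\setminus N[u]$ have $c$ in their lists. The pairs beginning with $u$ therefore contribute $\Omega(q_u/\lambda^3)$ to $z_c$.

By (2), the sum of $|L(u)\setminus H|/|L(u)|$ over short neighbors is $O(\lambda^3\sigma)$. This ratio is at least $1/\lambda$ for only $O(\lambda^4\sigma)$ of them. By Lemma 4(b), it is smaller for only $O(\lambda^8\sigma)$ of them. So there are $O(\lambda^8\sigma)$ short neighbors.

The other neighbors contribute $O(d\sigma/|W|)=O(\lambda^3\sigma)$ to the sum of $y_c$ over heavy colors. Let $C$ be the set of light colors of $L(v)$. Since $\sum_cy_c=d$, we obtain
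$$\beta:=d-\sum_{c\in C}y_c=O(\lambda^8\sigma).$$

*Step 4: counting collisions.* By the Cauchy–Schwarz inequality,
$$\sum_{c\in C}y_c^2\ge(d-\beta)^2/\ell\ge2(d-\beta)-\ell=d-2\beta-s(v).$$
For $u\in N(v)$, put $k_u=|N[u]\cap N(v)|$ and define $\varepsilon_u$ by
$$1-\varepsilon_u=\frac1{|L(u)|}\sum_{w\in N[u]\cap N(v)}\frac{|L(u)\cap L(w)|}{|L(w)|}\ \le\ \frac{k_u}{|L(u)|}\ \le\ 1.\tag{3}$$
Expanding the squares gives $\sum_{c\in C}y_c^2\le\sum_{c\in C}z_c+\sum_u(1-\varepsilon_u)$. Therefore $\sum_u\varepsilon_u=O(\lambda^8\sigma)$.

*Step 5: comparing neighborhoods.* By (3), each $w\in W$ has $k_w\ge(1-\varepsilon_w)d$. So the number of $u\in N(v)$ with $|N[u]\cap W|<|W|/2$ is at most
$$\frac{2d}{|W|}\sum_{w\in W}\varepsilon_w=O(\lambda^{11}\sigma).$$
Set these aside, together with the $O(\lambda^8\sigma)$ neighbors that have $\varepsilon_u>1/2$.

For any remaining $u$, (3) gives $|L(u)|\le2d$ and $|L(u)|-k_u\le2d\varepsilon_u$. If $|L(u)|<\ell$, each term of the sum in (3) with $w\in W$ is at most $|L(u)|/\ell$. In that case
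$$\varepsilon_u\ge\frac{|W|}{2\ell}\Bigl(1-\frac{|L(u)|}{\ell}\Bigr).$$
Thus $\ell-|L(u)|\le4\lambda^3\ell\varepsilon_u$ in all cases, and
$$\rho(u,v)\le|L(u)|+\ell-2k_u=2(|L(u)|-k_u)+(\ell-|L(u)|)=O(\lambda^3d\varepsilon_u).$$
Summing over all neighbors gives $\delta(v)=O(\lambda^{11}\sigma)=O(\lambda^{18}s')$. ∎

**Lemma 6.** *W.h.p. no process has defect 1 at time $t_1=3r+5$.*

*Proof.* Suppose that $v$ has it. By Corollary 1 and Lemma 2, all processes within distance 4 of $v$ select mode 1 in rounds $r+1,\dots,t_1$. By Lemma 3, estimate (1) holds for uncolored processes within distance 2 of $v$ from round $t=2r+2$ through round $t_1$.

Let $u\in N_{t_1}[v]$, and suppose that $u$ is dominant in $I_{t+1}$. Then $u$ makes $\lambda$ weak bids from $L_{t+1}(u)$ in round $t+r+1$. By (1), a constant fraction of this list is still available when the bids are resolved. As in Lemma 3, w.h.p. bids of higher priority cover only an $O(\lambda^{-2})$ fraction of it. So w.h.p. $u$ is colored by time $t+r+3=t_1$, a contradiction.

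Lemma 5 therefore gives $\delta(u)\le\lambda^{19}s_{t_1}(u)$ for all $u\in N_{t_1}[v]$. Here and in the rest of the proof, $\delta$, $\rho$ and $d=d(v)$ refer to $I_{t+1}$. Note that $d>\Lambda$.

Consider $u\in N_{t_1}(v)$ with $\rho(u,v)<d/10$. Then $d(u)\le2d$, and $u$ and $v$ have at least $d/2$ common neighbors. By the triangle inequality, each of these contributes at least $\rho(u,v)/(2d)$ to $\delta(u)+\delta(v)$. Hence
$$\rho(u,v)\le4(\delta(u)+\delta(v))\le\Lambda(s_{t_1}(u)+s_{t_1}(v)),$$
so $u$ is a twin of $v$ in $I_{t_1}$. The number of other neighbors is at most $10\delta(v)\le\Lambda s_{t_1}(v)$. Thus $v$ does not have defect 1. ∎

### 4.3 Convergence for the Second Defect

We show that a cluster soon fires after a pause long enough to make its views nearly accurate. One such firing removes defect 2.

**Lemma 7.** *In an instance without defect 1, every poor process that is not lonely lies in a cluster. Moreover, every member $v$ of a cluster $K$ satisfies*
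$$|K\setminus N[v]|+\Lambda s(v)<|K|/2.$$

*Proof.* Poor twins $u,w$ satisfy $\rho(u,w)\le(d(u)+d(w))/\Lambda^2$. Since $|d(u)-d(w)|\le\rho(u,w)$, this gives $\rho(u,w)\le3d(u)/\Lambda^2$. Also, a poor process $u$ has at most $\Lambda s(u)\le d(u)/\Lambda^2$ strangers.

Let $z$ be poor and not lonely. Let $D=d(z)$, let $K$ be the component of $z$ in the twin graph, and let $Z$ be the set of poor twins of $z$. Then $|Z|\ge D/(2\Lambda)$.

A process $y$ within three twin edges of $z$ has $\rho(y,z)\le10D/\Lambda^2$ and at most $2D/\Lambda^2$ strangers. So it is a twin of more than half of the members of $Z$, and is in fact within two twin edges of $z$. It follows that $K$ is a cluster.

Now let $v\in K$. Each $y\in K\setminus N[v]$ contributes to $\rho(u,v)$ for more than half of the $u\in Z$, while $\rho(u,v)\le20D/\Lambda^2$ for all of them. Thus $|K\setminus N[v]|\le40D/\Lambda^2$. Finally, $\Lambda s(v)\le2D/\Lambda^2$ and $|K|\ge D/(2\Lambda)$. ∎

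Put $a=t_1+r+1$, $b=a+10r$ and $t_2=b+r+2$. We assume the conclusion of Lemma 6.

**Lemma 8.** *W.h.p. the following holds for every $v$ that has defect 2 at time $t_2$. For each $j\in[a,b]$, process $v$ lies in a cluster $K_j$ of $I_j$. Moreover, $v$ fires in some round $t\in[a+2r+1,\,b+r]$ without having fired in the preceding $r+1$ rounds.*

*Proof.* All processes within distance 4 of $v$ select mode 2 in rounds $a-1,\dots,t_2$. Since $\mu(v)\le d(v)/s(v)$, process $v$ is poor throughout.

Suppose that $v$ lies in no cluster of $I_j$. Then it is lonely by Lemma 7, and it makes $\lambda$ bids from $L_j(v)$ in round $j+r$. A neighbor that takes a color in rounds $j,\dots,j+r$ is poor at that moment, by *Commit*, and hence is poor in $I_j$. So is every neighbor that bids in round $j+r$. These neighbors exclude at most $\lambda d_j(v)/\Lambda$ colors. Thus w.h.p. $v$ wins a bid and is colored by time $t_2$, a contradiction.

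Fix $j\in[a,b]$, and consider the members of $K_j$ that were twins of $v$ in $I_a$, together with $v$ itself. Every other member is either not adjacent to $v$ or was a stranger to it in $I_a$. There are at most $\Lambda s_j(v)$ of the latter kind. By Lemma 7, the members under consideration form a strict majority of $K_j$.

By Corollary 1, they belong to $K_h$ for all $h\in[a,j]$. They therefore fire in exactly the same rounds as $v$ among $a+r,\dots,j+r$. If $j\ge a+2r+1$, they are tired in configuration $j$ exactly when $v$ is. Consequently, for $t\in[a+3r+1,\,b+r]$,

> $v$ fires in round $t$ if and only if it did not fire in rounds $t-2r-1,\dots,t-r-1$.

This forces a firing in some round $f\in[a+3r+1,\,a+5r+2]$. It then forbids firing in rounds $f+r+1,\dots,f+2r+1$, and forces another firing after these rounds and no later than round $f+3r+2$. The first such firing is the required one. ∎

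**Lemma 9.** *W.h.p. no process has defect 2 at time $t_2$.*

*Proof.* Suppose that $v$ has it, and take $t$ from Lemma 8. By a union bound, we may treat $t$ as fixed. Put $j=t-r$ and $i=t-2r-1$.

The members of $K_j$ are within distance 4 of $v$, so they drew new seeds in round $j-1$. These seeds affect no bid before round $t$, and in round $t$ they affect only the bids of $K_j$. Fix all other random choices up to and including round $t$.

Let $Z$ be the set of twins of $v$ in $I_i$ that are poor in $I_j$. Then $Z\subseteq K_h$ for all $h\in[i,j]$. For $u\in Z$, let $B_u$ consist of

- the colors taken by neighbors of $u$ in rounds $j,\dots,t$, and
- the colors bid in round $t$ by neighbors of $u$ outside $K_j$.

This set is determined by the choices we have fixed. If the simulated coloring gives $u$ a color outside $B_u$, its bid wins. In that case $u$ is colored or no longer poor at time $t+2$. Otherwise we say that $u$ *fails*.

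Every process $y$ that contributes to $B_u$ drew a bid based on some $I_h$ with $h\in[i,j]$, and is poor in $I_h$. It is not in $K_h$, because $K_i,\dots,K_{j-1}$ did not fire. So $y$ is a stranger to $u$ in $I_h$, and hence in $I_i$. It follows that
$$|B_u|\le\lambda\Lambda s_j(u).$$

Give $u\in Z$ the weight $\omega_u=1/(s_j(u)+s_j(v))$, and reveal the seeds in order of identifiers. Let $u$ be the $k$th member of $Z$ counted from the end. At most $\rho_j(u,v)\le\Lambda/\omega_u$ of the $k-1$ later members are not adjacent to $u$. So $u$ chooses uniformly among at least $k-\Lambda/\omega_u$ colors.

Either $\omega_u<2\Lambda/k$, or $u$ has at least $k/2$ choices. In both cases, $\omega_u$ times the conditional probability that $u$ fails is at most $2\lambda\Lambda/k$. These bounds sum to at most $\lambda^2\Lambda$. W.h.p. the failing members have total weight at most $2\lambda^2\Lambda$.

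We now bound $\mu(v)$ in $I_{t_2}$ by dividing the neighbors of $v$ into three groups.

*Case (i): strangers to $v$ in $I_i$.* There are at most $\Lambda s_i(v)$ of them, so they contribute at most $\Lambda$.

*Case (ii): twins in $I_i$ that are poor in $I_{t_2}$.* These are failing members of $Z$, and they contribute at most $2\lambda^2\Lambda$.

*Case (iii): twins in $I_i$ that are not poor in $I_{t_2}$.* Let $u$ be one, and evaluate all quantities in $I_{t_2}$. If $d(u)\ge d(v)/2$, then $s(u)\ge d(v)/(2\Lambda^3)$. Otherwise $\rho(u,v)\ge d(v)/2$, so $s(u)+s(v)\ge d(v)/(2\Lambda)$. These neighbors contribute at most $2\Lambda^3$.

The total is at most $3\Lambda^3$, a contradiction. ∎

### 4.4 Convergence for the Remaining Defects

Each lemma below assumes the conclusions of the preceding ones.

**Lemma 10.** *W.h.p. no process has defect 3 at a time $t_3=t_2+O(\log\lambda)$.*

*Proof.* Suppose that $v$ has it. Then all processes within distance 4 of $v$ select mode 3 in rounds $t_2+r,\dots,t_3$. Consider a round $t$ with $t_2+r<t\le t_3-2$.

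Let $u$ be a neighbor of $v$ that is big in $I_t$. In rounds $t-1$ and $t$, the members of $N_t(u)$ make at most $d_t(u)/10$ bids in expectation. W.h.p. they make at most $|L_t(u)|/2$.

Fix configuration $t$ and reveal who bids in round $t$. Each term of $\nu_{t+1}(v)$ is at most $\lambda^{-4}$, and their sum exceeds $\lambda^{-2}$. So w.h.p. the bidders account for at least $1/40$ of this sum.

Reveal the colors in decreasing order of identifiers. Each of these bidders wins with conditional probability at least $1/2$. Hence w.h.p.
$$\nu_{t+2}(v)\le(1-1/160)\,\nu_{t+1}(v).$$
Since $\nu_{t_2}(v)\le\mu_{t_2}(v)\le3\Lambda^3$, the value falls below $\lambda^{-2}$ within $O(\log\lambda)$ rounds. ∎

**Lemma 11.** *W.h.p. no process has defect 4 at time $t_4=t_3+r+3$.*

*Proof.* Suppose that $v$ has it. Put $t=t_3+r+1$ and $\ell=|L_t(v)|\ge\lambda^4$. Process $v$ and its neighbors select mode 4 in rounds $t-1$ and $t$.

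For $j\in\{t-1,t\}$, the expected number of bids that neighbors make in round $j$ for colors of $L_t(v)$ is at most
$$\sum_{u\in N_j(v),\ u\text{ big}}\frac{\lambda\ell}{\max\{\ell,|L_j(u)|\}}\le3\lambda\ell\,\nu_j(v)\le3\ell/\lambda .$$
W.h.p. at least half of $L_t(v)$ is avoided in both rounds. Then w.h.p. one of the $\lambda$ bids of $v$ in round $t$ wins, and $v$ is colored at time $t_4$. ∎

**Lemma 12.** *W.h.p. no process has defect 5 at a time $t_5=t_4+R+O(\log\lambda)$.*

*Proof.* From round $t_4+R$ on, only modes 5 and 6 are selected. Fix that configuration, and let $J$ be its uncolored subgraph. All degrees in $J$ are below $D=\lambda^4$.

Suppose that $v$ has defect 5 at time $t_5$. Then there is a connected set of more than $\lambda^9$ processes that stay uncolored and select mode 5 throughout. Starting from $v$, repeatedly choose a member of this set whose distance in $J$ from those already chosen is exactly 3. A ball of radius 2 has at most $D^2$ members, so we can choose a set $S$ of $\lambda$ processes.

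The members of $S$ are pairwise at distance at least 3, and $S$ is connected in the third power of $J$. Encoding a spanning tree shows that $J$ has at most $n(4D^3)^\lambda$ such sets.

Fix one of them and split the rounds into consecutive pairs. Say that $S$ *survives* the pair $(t-1,t)$ if all its members select mode 5 in round $t$ and are uncolored in $I_{t+2}$. This event is determined by configuration $t+1$, where the next pair begins.

Condition on configuration $t-1$. Let every process toss in advance its two coins, each showing heads with probability $1/20$, whether or not it will use them. Call $u\in S$ *lucky* if its coin for round $t$ shows heads and the coins of $N_t(u)$ show at most $|L_t(u)|/2$ heads.

By Markov's inequality, $u$ is lucky with probability at least $\frac1{20}\cdot\frac45$. These events are independent, because the closed neighborhoods are disjoint. Now reveal all colors except those drawn by $S$ in round $t$. Each lucky member in mode 5 then draws, independently and with probability at least $1/2$, a color that no neighbor bid for in either round. Such a member is colored in $I_{t+2}$.

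So $S$ survives each pair with conditional probability at most $(49/50)^\lambda$. After $O(\log\lambda)$ pairs, a union bound over all sets $S$ proves the lemma. ∎

**Theorem 2.** *Algorithm 1 is a silent self-stabilizing algorithm for $(\deg+1)$-list coloring. From any configuration, it stabilizes within*
$$O\bigl(\log\log n+\mathrm{Det}(\lceil\log^2n\rceil^{20})\bigr)$$
*rounds, both in expectation and with probability $1-2^{-\Omega(\log^2n)}$.*

*Proof.* By Lemmas 6 and 9–12 and Corollary 1, w.h.p. no defect exists from time $t_5=O(R+\log\lambda)$ on. From round $t_5+R$, all processes select mode 6. The bids then vanish, and the colors and seeds stop changing. The timers reach 0 within $r+1$ rounds. After $R+1$ further rounds the views and outputs are up to date, so the configuration is legitimate and Theorem 1 applies.

The bound holds from every configuration. Applying it repeatedly gives convergence with probability 1 and the bound in expectation. ∎

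Ghaffari and Grunau [GG24] compute a maximal independent set deterministically in $\tilde O(\log^{5/3}k)$ LOCAL rounds on graphs with at most $k$ vertices and $O(\log k)$-bit identifiers. List coloring reduces to this problem in the usual way. Keep $\deg(v)+1$ colors of each list, replace $v$ by a clique on these colors, and join equal colors of adjacent vertices. The resulting graph has at most $k^2$ vertices, so $\mathrm{Det}(k)=\tilde O(\log^{5/3}k)$.

**Corollary 2.** *There are self-stabilizing algorithms for $(\deg+1)$-list coloring, $(\Delta+1)$-coloring and $(2\Delta-1)$-edge coloring whose outputs stabilize in $\tilde O(\log^{5/3}\log n)$ rounds w.h.p.*

*Proof.* Only edge coloring remains. Run Algorithm 1 on the line graph, with each endpoint of an edge storing a copy of its state.

To update the edge $uv$, both endpoints use the copy of each adjacent edge stored at the shared endpoint. For $uv$ itself, they use the copy at the endpoint with the larger identifier, together with random choices which that endpoint stored in the preceding round. Both endpoints compute the same new state. After one round, the copies agree and the simulation is exact. Once it has stabilized, only the stored random choices continue to change. ∎

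## 5 Conclusion

We have given a self-stabilizing $(\Delta+1)$-coloring algorithm that is exponentially faster on general graphs than earlier ones, and as fast as the best published algorithm for initialized networks. Any improvement in deterministic list coloring carries over, down to $O(\log\log n)$ rounds.

The algorithm needs synchronous rounds and a bound on $n$, and its views can be large. It remains open whether the same time is achievable with $O(\log n)$-bit messages. Our defects are also specific to coloring. It would be interesting to know whether every problem whose partial solutions can be extended greedily has a self-stabilizing algorithm as fast as its best randomized LOCAL algorithm.

## References

[AV91] B. Awerbuch and G. Varghese. Distributed program checking: a paradigm for building self-stabilizing distributed protocols. FOCS 1991.

[BEG22] L. Barenboim, M. Elkin and U. Goldenberg. Locally-iterative distributed (Δ+1)-coloring and applications. *J. ACM*, 2022.

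[BEIK21] S. Bitton, Y. Emek, T. Izumi and S. Kutten. A fully adaptive self-stabilizing transformer for LCL problems. arXiv:2105.09756.

[BEPS16] L. Barenboim, M. Elkin, S. Pettie and J. Schneider. The locality of distributed symmetry breaking. *J. ACM*, 2016.

[CKP19] Y.-J. Chang, T. Kopelowitz and S. Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. *SIAM J. Comput.*, 2019.

[CLP20] Y.-J. Chang, W. Li and S. Pettie. Distributed (Δ+1)-coloring via ultrafast graph shattering. *SIAM J. Comput.*, 2020.

[Dij74] E. W. Dijkstra. Self-stabilizing systems in spite of distributed control. *Commun. ACM*, 1974.

[DR98] D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures & Algorithms*, 1998.

[EFF85] P. Erdős, P. Frankl and Z. Füredi. Families of finite sets in which no set is covered by the union of r others. *Israel J. Math.*, 1985.

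[EPS15] M. Elkin, S. Pettie and H.-H. Su. (2Δ−1)-edge-coloring is much easier than maximal matching in the distributed setting. SODA 2015.

[FK26] M. Fuchs and F. Kuhn. Distributed (Δ+1)-coloring in $O(\sqrt\Delta+\log^*n)$ rounds. arXiv:2610.16575.

[FYZ22] X. Fu, Y. Yin and C. Zheng. Locally-iterative (Δ+1)-coloring in sublinear (in Δ) rounds. arXiv:2207.14458.

[GG24] M. Ghaffari and C. Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. FOCS 2024.

[HKNT22] M. M. Halldórsson, F. Kuhn, A. Nolin and T. Tonoyan. Near-optimal distributed degree+1 coloring. STOC 2022.

[HSS18] D. G. Harris, J. Schneider and H.-H. Su. Distributed (Δ+1)-coloring in sublogarithmic rounds. *J. ACM*, 2018.

[Lin92] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.*, 1992.

[LSW09] C. Lenzen, J. Suomela and R. Wattenhofer. Local algorithms: self-stabilization on speed. SSS 2009.

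[McD89] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[SW10] J. Schneider and R. Wattenhofer. A new technique for distributed symmetry breaking. PODC 2010.

[Tur14] V. Turau. Analyzing the fault-containment time of self-stabilizing algorithms: a case study for graph coloring. arXiv:1410.6669.
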